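\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\kst}{s^{(2)}}
\newcommand{\bnu}{{\bm{\nu}}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\title[LLT polynomials on two diagonals]{A short proof of the $2$-Schur positivity of LLT polynomials on two diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A conjecture of Haiman and Haglund predicts that an LLT polynomial whose cells lie on $k$ adjacent diagonals becomes $k$-Schur positive after conjugation. Lee proved the case $k=2$ by way of a linearity theorem for unicellular LLT polynomials. We give a short proof of both results, with all coefficients explicit. A tuple of shapes on two diagonals is read as a product in a ring of $q$-commuting variables, where it splits into linear factors. One three-term recursion then identifies the resulting terms with $2$-Schur functions. No bijections are needed, and neither is the theorem of Grojnowski and Haiman on tuples of rectangles.
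\end{abstract}

\maketitle

\section{Introduction}

Lascoux, Leclerc and Thibon \cite{LLT} attached to each tuple of skew shapes a symmetric function that deforms the product of the corresponding skew Schur functions. These LLT polynomials are the building blocks of the Haglund--Haiman--Loehr formula for Macdonald polynomials \cite{HHL}, and they are Schur positive by work of Grojnowski and Haiman \cite{GH}.

When the shapes are confined to $k$ adjacent diagonals, Haiman and Haglund expect the finer property of $k$-Schur positivity (Conjecture \ref{conj}). Lee \cite{Lee} settled the case $k=2$. His main result, the linearity theorem, gives a positive $2$-Schur expansion of the unicellular LLT polynomials on two diagonals, with exponents of $q$ that depend linearly on the indexing partition. Miller \cite{Mil} later settled the case $k=3$. For the related $k$-Schur positivity of Macdonald polynomials, see the recent module-theoretic work of Kato \cite{Kato} and the references there.

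Lee reduces to tuples of dominos by a bijection on permutations and two inductions over partitions, and he sorts the dominos by a second bijection with six cases. He then recognizes a $2$-Schur function by combining the Grojnowski--Haiman theorem on tuples of rectangles \cite{GH} with the $k$-rectangle theorem of Lapointe and Morse \cite{LM2}. The power of $q$ is found by a separate argument.

We keep Lee's plan of reducing to dominos, but use none of these tools. In a suitable ring of $q$-commuting variables, the horizontal domino commutes with both kinds of single cell. This two-line observation factors every tuple into linear forms in the two dominos. The terms of the product, once evaluated, form a triangular array with a Pascal-type recursion. Products of Jing's operators form an array with the same recursion, and the two arrays agree along one edge by the $q$-binomial theorem. Hence they agree everywhere, powers of $q$ included. Apart from definitions and basic properties of symmetric functions, the only results we quote are the $q$-binomial theorem and Jing's commutation relation \eqref{jing}.

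Several ingredients have appeared before in other forms. The relations of Lemma \ref{relations} repackage Theorem 3.4, Lemma 4.8 and Lemma 5.5 of \cite{Lee}. Local relations among LLT polynomials, and the cycling of a tuple, are also used by Tom \cite{Tom}. Linear relations are likewise the method of \cite{Mil}, whose full text we have not been able to consult. Guay-Paquet encoded the relations for single cells in an algebra on two generators, which Nadeau and Tewari \cite{NT} recognized as a down-up algebra. The linear factors in Proposition \ref{factor} already occur, in other coordinates, in their treatment of the zigzag basis. Realizing such an algebra by sums of $q$-commuting variables is the idea behind Feigin's homomorphism; see \cite{Fu}. Lemma \ref{edge} is the two-column case of the known fact that Hall--Littlewood functions are LLT polynomials \cite{LLT,HHL}, and we prove it directly. Our contribution is the short route from these ingredients to the theorem.

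Section 2 recalls the definitions and the conjecture, and Section 3 contains the factorization. In Section 4 we deduce the linearity theorem from a formula for dominos, which is proved in Section 5. Section 6 treats arbitrary shapes on two diagonals.

\section{Preliminary}

Symmetric functions have coefficients in $\mathbb{Q}(q)$ and variables $z_1,z_2,\ldots$, and $\omega$ is the involution exchanging $h_i$ and $e_i$. We write $[m]=\{1,\ldots,m\}$. The content $c(u)$ of a cell $u$ is its column index minus its row index.

Let $\bnu=(\nu^{(0)},\ldots,\nu^{(d-1)})$ be a tuple of skew shapes, and put $\tilde c(u)=d\,c(u)+i$ for $u\in\nu^{(i)}$. Let $T$ be a tuple of semistandard tableaux of shape $\bnu$. An \emph{inversion} of $T$ is a pair of cells $(u,v)$ with $0<\tilde c(v)-\tilde c(u)<d$ and $T(u)>T(v)$. The LLT polynomial, in the form given in \cite{HHL}, is
\[
G_\bnu=\sum_T q^{\inv(T)}\prod_u z_{T(u)} .
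\]

\begin{conj}[Haiman--Haglund]\label{conj}
If the contents of all cells of $\bnu$ lie among $k$ consecutive integers, then $\omega G_\bnu$ is a linear combination of $k$-Schur functions with coefficients in $\mathbb{N}[q]$.
\end{conj}

As in \cite{Lee}, the $k$-Schur functions are those of Lapointe and Morse \cite{LM1}. Their definition for $k=2$ is recalled in Section \ref{twoschur}.

We will use the $q$-binomial theorem in the following form: if $ba=q\,ab$, then
\begin{equation}\label{qbin}
(a+b)^r=\sum_{i}\qbin{r}{i}a^ib^{r-i}=\sum_{i}\qbin{r}{i}a^{r-i}b^{i}.
\end{equation}

\section{LLT polynomials on two diagonals}

Consider four shapes: a cell $x$ of content $0$, a cell $y$ of content $1$, and the horizontal and vertical dominos $H$ and $V$ with contents $0$ and $1$. A tuple of such shapes is a \emph{word} $w$ in the letters $x,y,H,V$. A pair of cells $(u,v)$ of $w$ satisfies $0<\tilde c(v)-\tilde c(u)<d$ in exactly two situations:
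\begin{itemize}
\item $c(u)=c(v)$, and $u$ lies in an earlier letter than $v$;
\item $c(u)=0$, $c(v)=1$, and $u$ lies in a later letter than $v$.
\end{itemize}

Fix $N\ge0$. Let $\mathcal A$ be the $\mathbb{Q}(q)$-algebra generated by $X_1,\ldots,X_N,Y_1,\ldots,Y_N$ with relations
\begin{gather*}
X_iX_j=qX_jX_i,\qquad Y_iY_j=qY_jY_i,\qquad Y_jX_i=qX_iY_j\qquad(i>j),\\
Y_jX_i=X_iY_j\qquad (i\le j).
\end{gather*}
This is a ring of $q$-commuting variables, so the sorted monomials form a basis. Define a linear map $\ev$ on $\mathcal A$ by
\[
\ev\bigl(X_1^{a_1}\cdots X_N^{a_N}Y_1^{b_1}\cdots Y_N^{b_N}\bigr)=z_1^{a_1+b_1}\cdots z_N^{a_N+b_N}.
\]
Sorting an arbitrary monomial produces one factor $q$ for each pair of its factors, adjacent or not, that reads from left to right
\begin{equation}\label{pairs}
(X_i,X_j),\quad (Y_i,Y_j)\quad\text{or}\quad (Y_j,X_i)\qquad\text{with } i>j.
\end{equation}
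We regard words as products in $\mathcal A$ by setting
\[
x=\sum_iX_i,\qquad y=\sum_jY_j,\qquad H=\sum_{i\le j}X_iY_j,\qquad V=\sum_{i>j}X_iY_j .
\]
Expanding a word $w$ gives one monomial for each tuple of tableaux with entries at most $N$, and the pairs \eqref{pairs} are its inversions. Therefore
\begin{equation}\label{evG}
\ev(w)=G_w(z_1,\ldots,z_N).
\end{equation}
Since $N$ is arbitrary, we suppress it when we can.

There are two evident symmetries. The first is \emph{cycling}:
\begin{equation}\label{cycle}
\ev(fx)=\ev(yf)\qquad\text{for all }f\in\mathcal A .
\end{equation}
Indeed, for a monomial $f$, the last factor of $fX_i$ and the first factor of $Y_if$ form pairs \eqref{pairs} with the same factors of $f$, namely the $X_j$ with $j>i$ and the $Y_j$ with $j<i$.

The second is \emph{reflection}. The exchange $X_i\leftrightarrow Y_{N+1-i}$ extends to an anti-automorphism of $\mathcal A$, which permutes the sorted monomials, swaps $x$ and $y$, and fixes $H$ and $V$. So if $w^*$ is the word $w$ read backwards with $x$ and $y$ swapped, then
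\begin{equation}\label{reflect}
G_w(z_1,\ldots,z_N)=G_{w^*}(z_N,\ldots,z_1).
\end{equation}

\begin{lem}\label{relations}
The element $H$ commutes with $x$, $y$ and $V$. Moreover,
\[
xy=H+V,\qquad yx=H+qV,\qquad Vx=q\,xV,\qquad yV=q\,Vy .
\]
\end{lem}

\begin{proof}
The formulas for $xy$ and $yx$ are immediate. Fix $j$, and write $x=a+b$ with $a=X_1+\cdots+X_j$. Then $aY_j$ commutes with $a$. It also commutes with $b$, because $aY_jb=q\,abY_j=baY_j$. Summing over $j$ gives $Hx=xH$, and reflection gives $Hy=yH$. Hence $H$ commutes with $V=xy-H$. Finally,
\[
Vx=(xy-H)x=x(yx-H)=q\,xV,\qquad yV=y(xy-H)=(yx-H)y=q\,Vy.\qedhere
\]
\end{proof}

Let $w$ have $n$ cells, of which $m$ have content $1$. Number the letters other than $x$ by $1,\ldots,m$ from right to left. Let $\lambda_i$ be the number of cells of content $0$ that lie in letter number $i$ or to its left. Then $\lambda=(\lambda_1,\ldots,\lambda_m)$ is a partition inside the rectangle $(n-m)^m$. We put $\lambda_i=0$ for $i>m$.

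\begin{proposition}\label{factor}
Suppose that $m\le n/2$, and let $c_i=n-m+1-i-\lambda_i$. Then
\[
w=x^{n-2m}\varphi_1\cdots\varphi_m,\qquad\text{where}\quad
\varphi_i=\begin{cases}
H+q^{c_i}V&\text{if letter number $i$ is }y,\\
H&\text{if it is }H,\\
q^{c_i}V&\text{if it is }V.
\end{cases}
\]
\end{proposition}

\begin{proof}
For a word $v$, let $\delta(v)$ be its number of cells of content $0$ minus its number of cells of content $1$. Lemma \ref{relations} gives $Hv=vH$ and $Vv=q^{\delta(v)}vV$, and shows that the $\varphi_i$ commute. Note that $c_i=(n-m-\lambda_i)-(i-1)$ is the value of $\delta$ on the part of $w$ to the right of letter number $i$.

We use induction on $m$, the case $m=0$ being trivial. If $0<m\le n/2$, we can write $w=usv$, where $s$ is $H$, $V$, $xy$ or $yx$. Let $i$ be the number of the letter of $s$ other than $x$. Then $c_i=\delta(v)$ in the first three cases, and $c_i=\delta(v)+1$ in the last. Since $xy=H+V$ and $yx=H+qV$, in every case $w=uv\,\varphi_i$. As $\delta(s)=0$, the other letters have the same exponents $c_j$ in $uv$ as in $w$. Now apply the induction hypothesis to $uv$.
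\end{proof}

\section{Linearity theorem}

From now on we fix $n$ and write
\[
p=\lfloor n/2\rfloor,\qquad S_l=\kst_{2^l1^{n-2l}}\quad(0\le l\le p).
\]
Each partition $\lambda\subset(n-m)^m$ comes from exactly one word $w$ with $n-m$ letters $x$ and $m$ letters $y$. Following \cite{Lee}, we write $L(n,\lambda)=\omega G_w$.

\begin{thm}[Linearity theorem \cite{Lee}]\label{main}
Let $\lambda\subset(n-m)^m$. If $m\le n/2$, then
\begin{equation}\label{formula}
L(n,\lambda)=\sum_{I\subset[p]}q^{\sum_{i\in I}(n-i-\lambda_i)-\binom{|I|}{2}}\,S_{|I|},
\end{equation}
and all the exponents are nonnegative. In particular,
\[
L(n,\lambda)=\sum_{J\subset[m]}f_{J,m}\,q^{-\sum_{j\in J}\lambda_j},
\quad\text{where}\quad
f_{J,m}=\sum_{\substack{I\subset[p]\\ I\cap[m]=J}}q^{\sum_{i\in I}(n-i)-\binom{|I|}{2}}S_{|I|}
\]
is $2$-Schur positive and independent of $\lambda$. If $m>n/2$, then $L(n,\lambda)=L(n,\lambda')$, and the formulas apply to the conjugate partition $\lambda'\subset m^{n-m}$.
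\end{thm}

These $f_{J,m}$ are the functions of \cite[Theorem 4.3 and Proposition 4.5]{Lee}. By Proposition \ref{factor}, we only have to understand the triangular array
\[
P_{m,l}=q^{-l(m-1)}\ev\bigl(x^{n-2m}H^{m-l}V^l\bigr)\qquad(0\le l\le m\le p).
\]

\begin{lem}\label{pascal}
For $0\le l\le m<p$,
\begin{equation}\label{rec}
P_{m,l}=P_{m+1,l}+q^{n-m-1}P_{m+1,l+1}.
\end{equation}
\end{lem}

\begin{proof}
Put $r=n-2m\ge2$. We move one $x$ to the right end, cycle it by \eqref{cycle}, and use $yx^{r-1}=(H+qV)x^{r-2}=x^{r-2}(H+q^{r-1}V)$. This gives
\begin{align*}
q^{l}\ev\bigl(x^rH^{m-l}V^l\bigr)&=\ev\bigl(x^{r-1}H^{m-l}V^lx\bigr)=\ev\bigl(yx^{r-1}H^{m-l}V^l\bigr)\\
&=\ev\bigl(x^{r-2}H^{m+1-l}V^l\bigr)+q^{r-1}\ev\bigl(x^{r-2}H^{m-l}V^{l+1}\bigr).
\end{align*}
Divide by $q^{lm}$, and note that $r-1+m=n-m-1$.
\end{proof}

The last row of the array consists of $2$-Schur functions. We prove this in Section 5.

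\begin{thm}\label{domino}
For $0\le l\le p$, we have $P_{p,l}=q^{-\binom l2}\,\omega S_l$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m\le n/2$. Expand the product in Proposition \ref{factor}, and let $J$ be the set of factors from which $V$ is chosen. Since $c_i+m-1=n-i-\lambda_i$,
\begin{equation}\label{expand}
G_w=\sum_{J\subset[m]}q^{\sum_{i\in J}(n-i-\lambda_i)}P_{m,|J|}.
\end{equation}
Iterating \eqref{rec} gives
\begin{equation}\label{iterate}
P_{m,l}=\sum_{J'\subset\{m+1,\ldots,p\}}q^{\sum_{i\in J'}(n-i)}P_{p,\,l+|J'|}.
\end{equation}
Substituting \eqref{iterate} and Theorem \ref{domino} in \eqref{expand}, we obtain \eqref{formula} with $I=J\cup J'$.

The number $n-i-\lambda_i$ is at least $m-i$ for $i\le m$, and at least $i-1$ for $m<i\le p$. These lower bounds are distinct nonnegative integers, so any $l$ of them add up to at least $\binom l2$. Hence the exponents are nonnegative.

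If $m>n/2$, then $w^*$ has $n-m<n/2$ letters $y$, and its partition is $\lambda'$. The function $G_{w^*}$ is symmetric by the case just proved, so \eqref{reflect} gives $G_w=G_{w^*}$.
\end{proof}

\begin{example}
For $n=6$ and $\lambda=(1,1)$, the numbers $n-i-\lambda_i$ are $4,3,3$. Thus
\[
L(6,(1,1))=S_0+(q^4+2q^3)S_1+(2q^6+q^5)S_2+q^7S_3,
\]
in agreement with the example in \cite[Section 3]{Lee}.
\end{example}

\begin{rmk}
Lee also passes to $\lambda'$ when $m>n/2$, and this cannot be avoided. Take $n=5$, $m=3$ and $\lambda=(t,t,t)$. For $t=0,1,2$, the coefficient of $S_1$ in $L(5,\lambda)$ is $q^4+q^3$, $q^3+q$ and $q+1$ respectively. A positive formula linear in $\lambda$ itself would make it $q^{4-at}+q^{3-bt}$. The value at $t=1$ forces $(a,b)=(1,2)$ or $(3,0)$, and both fail at $t=2$.
\end{rmk}

\section{LLT polynomials for dominos and $2$-Schur functions}

In this section we prove Theorem \ref{domino} by building a second solution of \eqref{rec}.

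\subsection{Jing's operators}

Let $f^\perp$ be the adjoint of multiplication by $f$ for the Hall inner product. Jing's operators \cite{Jing} are
\[
B_a=\sum_{i,j\ge0}(-1)^iq^j\,h_{a+i+j}\,e_i^\perp h_j^\perp\qquad(a\in\mathbb Z).
\]
The operator $B_a$ raises degree by $a$, and $B_0(1)=1$. These operators satisfy
\begin{equation}\label{jing}
B_aB_b=qB_bB_a+qB_{a+1}B_{b-1}-B_{b-1}B_{a+1};
\end{equation}
see \cite{Jing}, or \cite[Section 3]{LM2} for the present notation. As in \cite{LM2}, put
\[
B_{11}=B_1^2-qB_2B_0 .
\]
Taking $(a,b)=(0,1),(1,2),(0,2)$ in \eqref{jing} gives
\begin{equation}\label{Brel}
B_0B_1=qB_1B_0,\qquad B_1B_2=qB_2B_1,\qquad B_{11}=qB_1^2-B_0B_2 .
\end{equation}
The first two relations show that $B_1$ commutes with $B_2B_0$, and hence with $B_{11}$. The last two show that
\[
B_{11}B_2=(B_1^2-qB_2B_0)B_2=qB_2(qB_1^2-B_0B_2)=qB_2B_{11}.
\]
Now apply $B_1^2=B_{11}+qB_2B_0$ to $B_1^r(1)$, use $B_0B_1^r(1)=q^rB_1^r(1)$, and then apply $B_{11}^a$. For $a,r\ge0$ we obtain
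\begin{equation}\label{Brec}
B_{11}^aB_1^{r+2}(1)=B_{11}^{a+1}B_1^r(1)+q^{a+r+1}B_2B_{11}^aB_1^r(1).
\end{equation}

\subsection{$2$-Schur functions}\label{twoschur}

For $k=2$, the definition of \cite{LM1} reads as follows. The \emph{$2$-split polynomials}
\[
C_{2^l1^{2a+\epsilon}}=B_2^l\,B_{11}^a\,B_1^\epsilon(1)\qquad(l,a\ge0,\ \epsilon\in\{0,1\})
\]
are linearly independent. On their span, let $T_j$ be the projection that fixes $C_\mu$ if $\mu_1=j$ and kills it otherwise. Then $\kst_\emptyset=1$, and $\kst_{(j,\mu)}=T_jB_j\,\kst_\mu$ for $j\in\{1,2\}$ and $\mu_1\le j$.

Since $B_1$ commutes with $B_{11}$, the definition of $C_\mu$ and \eqref{Brec} give
\[
B_2C_\mu=C_{(2,\mu)},\qquad B_1C_{1^{2a}}=C_{1^{2a+1}},\qquad B_1C_{1^{2a+1}}=C_{1^{2a+2}}+q^{a+1}C_{21^{2a}} .
\]
The very last term is killed by $T_1$. By induction we recover the known equality $\kst_\mu=C_\mu$, that is,
\begin{equation}\label{S}
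S_l=B_2^l\,B_{11}^{p-l}\,B_1^{n-2p}(1).
\end{equation}

\subsection{Vertical dominos}

\begin{lem}\label{edge}
For $r,l\ge0$, we have $q^{-\binom l2}\ev(x^rV^l)=\bigl(\omega B_2^lB_1^r(1)\bigr)(z_1,\ldots,z_N)$.
\end{lem}

\begin{proof}
For $N=0$, both sides are $1$ if $r=l=0$ and are $0$ otherwise. By induction on $N$, it suffices to show that both sides satisfy
\begin{equation}\label{branch}
F_{r,l}(z_1,\ldots,z_N)=\sum_{i,j}\qbin ri\qbin lj\,z_1^{i+j}\,F_{r-i+j,\,l-j}(z_2,\ldots,z_N).
\end{equation}

\emph{The left side.} Let $\bar x$ and $\bar V$ be defined like $x$ and $V$, using only the indices $2,\ldots,N$. Then $x=X_1+\bar x$ and $V=\bar xY_1+\bar V$. We have
\[
\bar xX_1=qX_1\bar x,\qquad Y_1\bar x=q\,\bar xY_1,\qquad Y_1\bar V=\bar VY_1,\qquad \bar V\bar x=q\,\bar x\bar V,
\]
the last by Lemma \ref{relations}. Thus \eqref{qbin} applies to both sums, and $(\bar xY_1)^j=q^{\binom j2}\bar x^jY_1^j$. Hence
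\[
x^rV^l=\sum_{i,j}\qbin ri\qbin lj\,q^{\binom j2}\,X_1^i\,\bar x^{\,r-i+j}\,Y_1^j\,\bar V^{\,l-j}.
\]
In such a term the factors $X_1$ belong to no pair \eqref{pairs}, while each $Y_1$ belongs to one pair for each factor $\bar V$. So
\[
\ev\bigl(X_1^i\,\bar x^{\,r-i+j}\,Y_1^j\,\bar V^{\,l-j}\bigr)=q^{j(l-j)}z_1^{i+j}\ev\bigl(\bar x^{\,r-i+j}\bar V^{\,l-j}\bigr).
\]
Now \eqref{branch} follows from $\binom j2+j(l-j)+\binom{l-j}2=\binom l2$.

\emph{The right side.} Let $\tau=\sum_{i\ge0}z_1^ie_i^\perp$, where $z_1$ is treated as a scalar. For every symmetric function $f$ we have $(\omega f)(z_1,\ldots,z_N)=(\omega\tau f)(z_2,\ldots,z_N)$. The map $\tau$ is multiplicative, commutes with all $f^\perp$, and sends $h_a$ to $h_a+z_1h_{a-1}$. Therefore $\tau B_a=(B_a+z_1B_{a-1})\tau$. By \eqref{Brel} and \eqref{qbin},
\begin{align*}
\tau B_2^lB_1^r(1)&=(B_2+z_1B_1)^l(B_1+z_1B_0)^r(1)\\
&=\sum_{i,j}\qbin ri\qbin lj\,z_1^{i+j}\,B_2^{l-j}B_1^{j}\,B_1^{r-i}B_0^i(1).
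\end{align*}
Since $B_0(1)=1$, this is \eqref{branch}.
\end{proof}

\subsection{Proof of Theorem \ref{domino}}

For $0\le l\le m\le p$, put
\[
Q_{m,l}=q^{-\binom l2}\,\omega B_2^l\,B_{11}^{m-l}\,B_1^{n-2m}(1).
\]
For $m<p$, apply $q^{-\binom l2}\omega B_2^l$ to \eqref{Brec} with $a=m-l$ and $r=n-2m-2$. As $a+r+1=n-m-1-l$, the result is
\[
Q_{m,l}=Q_{m+1,l}+q^{n-m-1}Q_{m+1,l+1}.
\]
So $P$ and $Q$ both satisfy \eqref{rec}. Lemma \ref{edge} with $r=n-2l$ says that $P_{l,l}=Q_{l,l}$. For $l<m$, the recursion expresses the entry at $(m,l)$ through the entries at $(m-1,l)$ and $(m,l+1)$. Hence $P_{m,l}=Q_{m,l}$ by induction on $m-l$. Finally, $Q_{p,l}=q^{-\binom l2}\omega S_l$ by \eqref{S}. \qed

\section{Haiman--Haglund conjecture for $k=2$}

Let $\bnu$ be any tuple of skew shapes on two adjacent diagonals. After a translation, all contents are $0$ or $1$. Two cells of one shape are then comparable in the product order, so the shape contains the rectangle they span. A rectangle with more than two cells meets at least three diagonals. It follows that each nonempty shape is $x$, $y$, $H$ or $V$. Deleting the empty shapes does not change the inversions, so we may assume that $\bnu$ is a word $w$. Let $n$, $m$ and $\lambda$ be as in Section 3.

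\begin{thm}\label{general}
Suppose that $m\le n/2$. Let $D_H$ and $D_V$ be the sets of $i\in[m]$ for which letter number $i$ of $w$ is $H$ and $V$, respectively. Then
\[
\omega G_w=\sum_{D_V\subset I\subset[p]\setminus D_H}q^{\sum_{i\in I}(n-i-\lambda_i)-\binom{|I|}{2}}\,S_{|I|},
\]
and all the exponents are nonnegative. If $m>n/2$, then $G_w=G_{w^*}$, and the formula applies to $w^*$. In particular, Conjecture \ref{conj} holds for $k=2$.
\end{thm}

\begin{proof}
In Proposition \ref{factor}, the factor $\varphi_i$ has only the term $q^{c_i}V$ when $i\in D_V$, and only the term $H$ when $i\in D_H$. So \eqref{expand} holds with the sum restricted to $D_V\subset J\subset[m]\setminus D_H$. The rest of the proof of Theorem \ref{main} applies without change.
\end{proof}

The corresponding formula in the arXiv version of \cite[Theorem 6.1]{Lee} has an extra factor $q^{-|D_V|}$. The case $w=V$, where $\omega G_w=h_2=S_1$, shows that this factor should be omitted.

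\section{Concluding Remarks}

Formula \eqref{formula} says that the coefficient of $S_l$ in $L(n,\lambda)$ is an elementary symmetric polynomial,
\[
q^{-\binom l2}\,e_l\bigl(q^{n-1-\lambda_1},\,q^{n-2-\lambda_2},\,\ldots,\,q^{n-p-\lambda_p}\bigr).
\]
The word $x^{n-m}y^m$ has no inversions between its two diagonals. So the case $\lambda=(n-m)^m$ gives the $2$-Schur expansion of a product of two $1$-Schur functions, the subject of \cite[Corollary 7.1]{Lee}.

The algebra $\mathcal A$ and the cycling rule make sense for any number of diagonals, with one family of generators for each. Two steps above are special to $k=2$: every word splits into commuting linear factors, and every $2$-Schur function is a single product of the operators $B_2$, $B_{11}$ and $B_1$ applied to $1$. We make no claim for larger $k$.

\end{document}
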